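# Spaces of circuits of finite length: a stable range for Schultz's theorem and the homotopy type of Hom(Cₘ, Kₙ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schultz proved that the complexes $\mathrm{Hom}(C_m,G)$ converge, as $m\to\infty$, to the free or twisted loop space of $\mathrm{Hom}(K_2,G)$. We prove two versions of this theorem for fixed $m$. The first gives a stable range linear in $m$, under a hypothesis satisfied by almost all graphs. This range is sharp, and it decides which Kneser graphs have a stable range. The second determines the homotopy type of $\mathrm{Hom}(C_m,K_n)$ for all $m$ and $n$, equivariantly for the dihedral group: it is a space of loops with Fourier spectrum in $[-\pi/3,\pi/3]$.

## 1. Introduction

Graphs are finite and simple, and $m\ge3$. A point of $\mathrm{Hom}(T,G)$ is a family $(p_v)_{v\in V(T)}$ of probability vectors on $V(G)$ such that, for each edge $uv$ of $T$, every vertex of $\operatorname{supp}p_u$ is adjacent to every vertex of $\operatorname{supp}p_v$. We write $p_v\subset X$ for $\operatorname{supp}p_v\subset X$.

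Let $\tau$ be the involution of $\mathrm{Hom}(K_2,G)$, and put
$$\Lambda_m(G)=\{\gamma:\mathbb R\to \mathrm{Hom}(K_2,G)\ \text{continuous} : \gamma(t+m)=\tau^m\gamma(t)\}.$$
This is the free loop space for even $m$, and $\mathrm{Map}_{\mathbb Z_2}(S^1,\mathrm{Hom}(K_2,G))$ for odd $m$. Define
$$\eta_m:\mathrm{Hom}(C_m,G)\to\Lambda_m(G)$$
by letting $\eta_m(p)$ be the piecewise linear path with value $\tau^i(p_i,p_{i+1})$ at $t=i+\frac12$. This map is equivariant for the dihedral group $D_m$, where $g(t)=\pm t+b$ acts by $(g\gamma)(t)=\tau^b\gamma(g^{-1}t)$. Let $\kappa:C_{m+2}\to C_m$ fold three consecutive edges onto one.

### Known results

**Theorem (Schultz [S1]).** *The maps $\eta_m$, for $m$ of fixed parity, induce a homotopy equivalence from $\operatorname{colim}_{\kappa^*}\mathrm{Hom}(C_m,G)$ to the corresponding loop space. It is equivariant for a reflection.*

Matsushita [Ma] gave another proof, and Dochtermann and Schultz [DS] extended the theorem from the circle to higher spheres. These results reach the mapping space only in the limit and give no range for fixed $m$.

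For complete graphs, Kozlov [Ko] computed the integral cohomology groups of $\mathrm{Hom}(C_m,K_n)$. To my knowledge, the homotopy type has been identified only for $m\le4$ [BK], for $n\le3$ [CK], and for $m=5$. In the last case the complex is a Stiefel manifold, as conjectured by Csorba and proved by Schultz [S2]; see also [DO].

### New results

A map is *$k$-connected* if it is bijective on $\pi_i$ for $i<k$ and surjective for $i=k$. It is *homologically $k$-connected* if the same holds for integral homology.

Let $N(A)$ be the set of common neighbours of $A\subset V(G)$. Let $\mathcal L$ be the poset of nonempty sets of the form $N(A)$ with $A\neq\emptyset$. For $X,Y\in\mathcal L$ and the path $P_j$ on $j$ vertices, put
$$L_j(X,Y)=\{(p_1,\dots,p_j)\in \mathrm{Hom}(P_j,G): p_1\subset X,\ p_j\subset Y\}.$$

**Theorem A.** *Let $j\ge2$ and $r\ge1$. Suppose that $L_j(X,Y)$ is $(r-1)$-connected for all $X,Y\in\mathcal L$. Then, for every $m$, the map $\eta_m$ is homologically $(r\lfloor m/j\rfloor-1)$-connected. If $r\ge2$, it is $(r\lfloor m/j\rfloor-1)$-connected.*

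**Corollary B.**

1. *If $s\ge3$ and every set of at most $s$ vertices of $G$ has a common neighbour, then Theorem A applies with $j=3$ and $r=s-2$.*
2. *For the Kneser graph $KG(n,k)$ of $k$-subsets of an $n$-set, with $n>3k$, it applies with $j=3$ and $r=n-3k$.*
3. *For $KG(n,k)$ with $2k<n\le3k$, the map $\eta_m$ fails to be an isomorphism on $H_0$ for infinitely many $m$.*

For each fixed $s$, almost all graphs satisfy (1). Since $\mathrm{Hom}(K_2,KG(3k,k))$ is $(k-1)$-connected by Lovász's theorem, (3) shows that no fixed degree of connectivity of $\mathrm{Hom}(K_2,G)$ can replace the hypothesis of Theorem A.

For complete graphs we determine the whole homotopy type. Let $\mathcal F$ be the Banach space of continuous $f:\mathbb R\to\mathbb R$ with $f(t+m)=(-1)^mf(t)$. The group $D_m$ acts by $(gf)(t)=(-1)^bf(g^{-1}t)$.

For $q\equiv m \pmod 2$, let $V_q\subset\mathcal F$ be the space of real forms of degree $q$ in $\cos(\pi t/m)$ and $\sin(\pi t/m)$, with $V_{-1}=0$. Note that $V_{q-2}\subset V_q$. Let $\ell$ be the largest integer with $3\ell\le m$ and $\ell\equiv m\pmod 2$. Put $w_i(t)=\cos(\pi(t+2i)/3)$ for $i\in\mathbb Z/3$, and
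$$U=\begin{cases}V_\ell,&3\nmid m,\\ V_{\ell-2}+\{a w_i: a\ge0,\ i\in\mathbb Z/3\},&m=3\ell.\end{cases}$$
Finally, let
$$R_d=\{(f_1,\dots,f_d)\in U^d:\ f_1,\dots,f_d\text{ have no common real zero}\}.$$

**Theorem C.** *For all $m\ge3$ and $n\ge2$ there is a $D_m$-homotopy equivalence*
$$\mathrm{Hom}(C_m,K_n)\simeq_{D_m}R_{n-1}.$$
*Under this equivalence, $\eta_m$ corresponds to the inclusion of $R_{n-1}$ in the space of all nowhere vanishing elements of $\mathcal F^{n-1}$.*

**Corollary D.** *Let $m=3k\pm1$.*

1. *$\mathrm{Hom}(C_m,K_n)$ is homotopy equivalent to the space of $(n-1)$-tuples of real binary forms of degree $k-1$ with no common zero in $\mathbb{RP}^1$. In particular, $\mathrm{Hom}(C_{3k-1},K_n)\simeq \mathrm{Hom}(C_{3k+1},K_n)$ for $k\geq 2$, and $\mathrm{Hom}(C_7,K_n)$ is homotopy equivalent to the Stiefel manifold of $2$-frames in $\mathbb R^{n-1}$.*
2. *For $n\ge5$ there is a homotopy fibration $J_{k-1}(S^{n-3})\to \mathrm{Hom}(C_m,K_n)\to S^{n-2}$, where $J_{k-1}$ is the $(k-1)$-st stage of the James construction.*
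3. *For $G=K_n$ with $n\ge5$, the map $\eta_m$ is $(k(n-3)-1)$-connected and is not $k(n-3)$-connected.*

By (3), the range in Theorem A is attained for $G=K_n$, $n\ge5$, whenever $m\equiv1\pmod 3$.

Two ideas in Section 4 have precedents. Viewing a tuple of polynomials as the real roots of one of them, labelled by the others, goes back to work on real rational maps; see [Mo]. Counting sign changes to relate independent sets of a cycle to spheres is familiar from stable Kneser graphs; see [S3].

## 2. Tools

We use standard properties of homotopy colimits, including that they preserve $k$-connected and homologically $k$-connected maps. We also use the following results.

* **Folds** [BK]. If $v\neq w$ and $N(v)\subset N(w)$ in $T$, then restriction $\mathrm{Hom}(T,G)\to \mathrm{Hom}(T-v,G)$ is a homotopy equivalence. Its inverse is induced by $v\mapsto w$.
* **Cover lemma** [Lu, Theorem A.3.1]. Let $E_\alpha$ be an increasing family of open subsets of $E$, indexed by a poset. If $\{\alpha:x\in E_\alpha\}$ is contractible for every $x\in E$, then $\operatorname{hocolim}E_\alpha\to E$ is a weak equivalence. Passing to open stars gives the same statement for subcomplexes of a finite polyhedral complex.
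* **Weiss's lemma** [We, Lemma 2.2]. A Serre microfibration with weakly contractible fibres is a weak equivalence. The projection from an open subset of a product to a factor is a Serre microfibration.
* **Equivariant Whitehead theorem** [Br]. For a finite group, an equivariant map of equivariant CW complexes is an equivariant homotopy equivalence if it is a weak equivalence on the fixed set of every subgroup.

For a poset $\mathcal S$, let $\mathrm{Int}\,\mathcal S$ consist of the pairs $\alpha\le\beta$, with $(\alpha,\beta)\le(\alpha',\beta')$ if $\alpha\le\alpha'\le\beta'\le\beta$. Its order complex is a subdivision of that of $\mathcal S$.

**Lemma 1.** *For $\alpha\in\mathcal S$, let $O_\alpha$ be a decreasing family of contractible open subsets of one space, and $W_\alpha$ an increasing family of open subsets of another. Put $E=\bigcup O_\alpha\times W_\alpha$. Suppose that $\mathcal S_x=\{\alpha:x\in O_\alpha\times W_\alpha\}$ is directed for every $x\in E$. Then $E$ is weakly equivalent to $\operatorname{hocolim}_{\mathcal S}W_\alpha$, naturally in all the data.*

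*Proof.* Cover $E$ by the sets $O_\beta\times W_\alpha$ for $(\alpha,\beta)\in\mathrm{Int}\,\mathcal S$. Those containing $x$ are indexed by $\mathrm{Int}\,\mathcal S_x$, which is contractible. Hence $E\simeq\operatorname{hocolim}_{\mathrm{Int}\,\mathcal S}W_\alpha$. The map $(\alpha,\beta)\mapsto\alpha$ is homotopy cofinal, because the preimage of $\mathcal S_{\ge\alpha}$ is $\mathrm{Int}(\mathcal S_{\ge\alpha})$. ∎

## 3. The stable range

Assume the hypothesis of Theorem A. Call a nonempty set $A\subset V(G)$ a *face* if $N(A)\ne\emptyset$, and put $\bar A=N(N(A))\in\mathcal L$. Then $N(\bar A)=N(A)$. For $Y\in\mathcal L$, we have $A\subset Y$ if and only if $\bar A\subset Y$. Every member of $\mathcal L$ is a face.

For a face $A$, a set $Y\in\mathcal L$ and $M\ge2$, define
$$F_M(A,Y)=L_M(N(A),Y),\qquad F'_M(A,Y)=\{p\in F_M(A,Y):p_{M-2}\subset Y\}.$$
When $M=2$, the last condition means $A\subset Y$. Both complexes decrease with $A$ and depend only on $\bar A$.

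**Proposition 2.** $H_i(F_M(A,Y),F'_M(A,Y))=0$ *for* $i<r\lfloor (M-2)/j\rfloor$.

*Proof.* There is nothing to prove if $M-2<j$. Fix $Y$, and suppose that the groups for $M$ vanish in degrees less than $b$, for all faces. We show that those for $M+j$ vanish in degrees less than $b+r$.

The relative cellular chains
$$C(Z)=C_*(F_M(Z,Y),F'_M(Z,Y)),\qquad Z\in\mathcal L,$$
form a chain complex of presheaves of abelian groups on $\mathcal L$. For any such complex $K$, put
$$\Phi_A(K)=\bigoplus_{(B_1,\dots,B_j)}[B_1\times\dots\times B_j]\otimes K(\bar B_j),\qquad \Phi(K)=\bigoplus_{B}[B]\otimes K(\bar B).$$
The first sum runs over the cells of $\mathrm{Hom}(P_j,G)$ with $B_1\subset N(A)$, and the second over all faces. A bracket denotes an oriented cell, placed in its dimension. The differentials combine the cellular boundary, the restriction maps of $K$, and the differential of $K$.

Projection to the last coordinate gives a natural chain map $\Phi_A(K)\to\Phi(K)$. Let $\Theta(K)$ be its mapping cone. Filtering by cell dimension shows that all three functors preserve quasi-isomorphisms. We make three observations.

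(a) By concatenation, $\Phi_A(C)=C_*(F_{M+j}(A,Y),F'_{M+j}(A,Y))$.

(b) The complex $\Phi(C)$ is acyclic. It is the chain complex of
$$\{(p_0,\dots,p_M)\in \mathrm{Hom}(P_{M+1},G):p_M\subset Y\}$$
relative to the subcomplex where also $p_{M-2}\subset Y$. For $i=0,\dots,M-2$ in turn, slide $p_i,p_{i-2},\dots$ linearly to $p_{i+2}$. This preserves both spaces and deforms both onto the same subspace of $2$-periodic sequences.

(c) For $Z\in\mathcal L$, let $h_Z$ be the representable presheaf, equal to $\mathbb Z$ on sets contained in $Z$ and to $0$ elsewhere. Then $\Phi_A(h_Z)=C_*(L_j(N(A),Z))$, while $\Phi(h_Z)$ is the chain complex of the simplex on $Z$. By hypothesis, $H_i(\Theta(h_Z))=0$ for $i\le r$.

The $h_Z$ are projective generators, and $C$ has no homology below degree $b$. So there is a quasi-isomorphism $K\to C$ in which each $K_i$ is a sum of presheaves $h_Z$ and $K_i=0$ for $i<b$. Filtering by the degree of $K$ and using (c) gives $H_i(\Theta(C))=0$ for $i\le b+r$. By (b), $H_i(\Phi_A(C))\cong H_{i+1}(\Theta(C))$. Now (a) completes the induction. ∎

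**Proof of Theorem A.** We may assume $m\ge j$. Put $M=m+2$ and $b=r\lfloor m/j\rfloor$. Number the vertices of $C_M$ by $1,\dots,M$, and let $C_M^+$ have the additional edge $\{1,M-2\}$. Folding $M-1$ onto $1$ and then $M$ onto $M-2$ identifies $\kappa^*$, up to homotopy equivalence, with the inclusion
$$\mathrm{Hom}(C_M^+,G)\subset \mathrm{Hom}(C_M,G).\tag{1}$$

Cover these two spaces by $F'_M(Y',Y)$ and $F_M(Y',Y)$ respectively, for $(Y,Y')\in\mathrm{Int}\,\mathcal L$. The members of the second cover containing $p$ are indexed by the interval poset of
$$\{Y\in\mathcal L:\operatorname{supp}p_M\subset Y\subset N(\operatorname{supp}p_1)\}.$$
For the first cover we also require $p_{M-2}\subset Y$. In both cases the poset of such $Y$ has the maximum $N(\operatorname{supp}p_1)$. By the cover lemma, (1) is the homotopy colimit of the inclusions $F'_M(Y',Y)\subset F_M(Y',Y)$. Proposition 2 shows that it is homologically $(b-1)$-connected.

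Now let $r\ge2$. Projection to the first coordinate gives
$$L_{i+1}(X,Y)\simeq\operatorname{hocolim}_{\emptyset\ne B\subset X}L_i(N(B),Y).$$
The indexing poset is contractible, so by induction all $L_i(X,Y)$ with $i\ge j$ are $(r-1)$-connected.

Moreover, $F'_M(Y',Y)\simeq L_m(N(Y'),Y)$: slide $p_{M-1}$ to a fixed vertex of $N(Y)$, and then $p_M$ to a fixed vertex of $Y$. Thus both members of each pair $(F_M,F_M')$ are simply connected. By the relative Hurewicz theorem these pairs, and hence (1), are $(b-1)$-connected.

The same bound holds for all later maps $\kappa^*$, and therefore for the inclusion of $\mathrm{Hom}(C_m,G)$ in the colimit. By Schultz's theorem this inclusion is equivalent to $\eta_m$. ∎

**Proof of Corollary B.** Forgetting the middle coordinate is a cellular projection whose fibres are simplices. It is a homotopy equivalence from $L_3(X,Y)$ to the subcomplex of $\Delta^X\times\Delta^Y$ with cells $A\times B$ such that $N(A\cup B)\ne\emptyset$.

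(1) This subcomplex contains the $(s-2)$-skeleton, so it is $(s-3)$-connected.

(2) Here $X$ and $Y$ consist of all $k$-subsets of certain sets $\alpha$ and $\beta$. Let $\Pi$ be the poset of pairs $(\xi,\zeta)$ with $\xi\subset\alpha$, $\zeta\subset\beta$ and $|\xi|,|\zeta|\ge k$. It has a maximum. Let $\Pi'$ be the lower ideal defined by $|\xi\cup\zeta|\le n-k$. The map $(A,B)\mapsto(\bigcup A,\bigcup B)$ from the face poset of our subcomplex to $\Pi'$ has a right adjoint, so $L_3(X,Y)\simeq\Pi'$.

Build $\Pi$ from $\Pi'$ by adding elements in increasing order. Adding $(\xi,\zeta)$ cones off $\Pi_{<(\xi,\zeta)}$. This poset is homotopy equivalent to the join of the $(|\xi|-k-1)$-skeleton of a simplex and the $(|\zeta|-k-1)$-skeleton of another. Its connectivity is at least
$$|\xi|+|\zeta|-2k-2\ge n-3k-1.$$
Thus $\Pi'\to\Pi$ is $(n-3k)$-connected, and $\Pi'$ is $(n-3k-1)$-connected.

(3) Let $m\geq5$ be a multiple of $n$, and put $A_i=\{ik+1,\dots,ik+k\}\subset\mathbb Z/n$. Then $A_{i-1}\cup A_{i+1}$ is the complement of $A_i$. Hence $(A_i)$ is an isolated point of $\mathrm{Hom}(C_m,KG(n,k))$. It is not in the image of $\kappa^*$, since $A_{i-1}\ne A_{i+1}$ for all $i$. So $\eta_{m-2}$ and $\eta_m$ cannot both be isomorphisms on $H_0$. ∎

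## 4. Complete graphs

We replace each colour class by a trigonometric polynomial. We first compare the two sides for one colour, and then induct on the number of colours.

### 4.1 Sign patterns

A *periodic set* is a nonempty $m$-periodic set $S\subset\mathbb R$ which is either $\mathbb R$ or a locally finite disjoint union of nondegenerate compact intervals. Its *gaps* are the components of $\mathbb R\setminus S$.

A *signing* is a locally constant map $\sigma:S\to\{\pm1\}$ with $\sigma(t+m)=(-1)^m\sigma(t)$. Let $q=q(\sigma)$ be the number of gaps per period across which the sign changes. Then $q\equiv m\pmod2$. Put
$$U(\sigma)=\{f\in U:\sigma f>0\text{ on }S\}.$$

**Lemma 3.**

1. *If $3q>m$, then $U(\sigma)$ is empty.*
2. *If $3q<m$, then $U(\sigma)$ is nonempty and star-shaped.*
3. *Suppose $3q=m$, and let $J_1<\dots<J_q$ be consecutive sign-changing gaps. Taking the norm and the zeros identifies $U(\sigma)$ with*
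$$\mathbb R_{>0}\times\Big\{z\in\prod J_u:\ \sum z_u\in c_0+2q\mathbb Z\Big\}.$$
*Here $c_0$ depends only on $m$ and on the sign immediately to the left of $J_1$.*

*In particular, all components of $U(\sigma)$ are contractible and open in $U$.*

*Proof.* A nonzero element of $V_\ell$ has at most $\ell$ zeros per period. This proves (1).

Choose a point $z_u$ in each sign-changing gap of one period. For $a$ of the appropriate sign,
$$a\prod_{u=1}^q\sin\frac{\pi(t-z_u)}m\tag{2}$$
belongs to $V_q$ and has the signs $\sigma$. If $3q<m$, then $U$ is star-shaped about every point of $V_q$, which proves (2).

If $3q=m$, every element of $V_\ell$ with the signs $\sigma$ has the form (2). Its term of highest frequency is
$$2^{1-q}a\cos\Big(\frac{\pi t}3-\frac\pi m\sum z_u-\frac{q\pi}2\Big).$$
This is a positive multiple of some $w_i$ exactly when $\sum z_u$ lies in a certain coset of $(2m/3)\mathbb Z=2q\mathbb Z$, determined by the sign of $a$. ∎

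Let $\mathcal I$ be the poset of nonempty independent sets of $C_m$, regarded as periodic subsets of $\mathbb Z$. For $I\in\mathcal I$, put
$$S(I)=\bigcup_{i\in I}[i-1,i+1],$$
with the signing $\sigma_I=(-1)^i$ on $[i-1,i+1]$. Elements of $I$ of opposite parity differ by at least $3$. Therefore $\sigma_I$ is well defined and $3q(\sigma_I)\le m$. Equality holds only for the sets $i+3\mathbb Z$. We call these *exceptional*; they are maximal in $\mathcal I$.

Let $f_I$ be the function (2) with signs $\sigma_I$, supremum norm $1$, and zeros at the midpoints of the sign-changing gaps. For $I=i+3\mathbb Z$ this is
$$(-1)^i\cos(\pi(t-i)/3)=w_i(t).$$
Thus $f_I\in U(\sigma_I)$ in all cases, and $I\mapsto f_I$ is $D_m$-equivariant. Put $f_\emptyset=0$.

### 4.2 The comparison map

For a graph $T$, let $X(T)$ be the cone of vectors $x\in\mathbb R_{\ge0}^{V(T)}$ with independent support. Put $I(x)=\{v:x(v)>1\}$ and
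$$Q_d(T)=\Big\{(x_1,\dots,x_d)\in X(T)^d:\ \bigcup_a I(x_a)\text{ meets every edge of }T\Big\}.$$

**Lemma 4.** *The map $\theta:\mathrm{Hom}(T,K_{d+1})\to Q_d(T)$ given by $x_a(v)=(d+1)p_v(a)$ is an $\mathrm{Aut}(T)$-homotopy equivalence. If $T$ is a path and $uv$ is an edge, then $x\mapsto(x_a(u)-x_a(v))_a$ is a homotopy equivalence $Q_d(T)\to\mathbb R^d\setminus0$.*

*Proof.* The case $d=0$ is trivial. For $d\geq1$, one end of each edge avoids colour $d+1$, so $\theta$ lands in $Q_d(T)$.

Define $Q_d^0(T)$ like $Q_d(T)$, with supports in place of the sets $I(x_a)$. Rescaling shows that $Q_d(T)\subset Q_d^0(T)$ is a homotopy equivalence. Let $\widetilde Q\subset X(T)^{d+1}$ consist of the tuples whose supports cover all vertices. Then $\widetilde Q\cong \mathrm{Hom}(T,K_{d+1})\times\mathbb R_{>0}^{V(T)}$.

Forgetting $x_{d+1}$ maps $\widetilde Q$ to $Q_d^0(T)$. This map has the section $x_{d+1}=y$, where
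$$y(v)=\max\Big(0,\ \min_{u\sim v}\sum_{a\le d}x_a(u)-\sum_{a\le d}x_a(v)\Big),$$
and $y(v)=1$ for isolated $v$. Indeed, $y$ has independent support and is positive at every uncovered vertex. Moving $x_{d+1}$ linearly to $\min(x_{d+1},y)$ and then to $y$ deforms $\widetilde Q$ onto the section. All these constructions are equivariant.

The last assertion follows by folding the path onto $uv$, because the difference map $Q_d^0(K_2)\to\mathbb R^d\setminus0$ is a homeomorphism. ∎

From now on write $X=X(C_m)$ and $Q_d=Q_d(C_m)$. Define
$$\psi(x)=\int_0^1 f_{\{i\,:\,x(i)>s\}}\,ds .$$
The sets in the integral form a chain, which contains at most one exceptional set. Hence $\psi$ is a continuous equivariant map $X\to U$. It satisfies
$$(-1)^i\psi(x)>0\ \text{ on }[i-1,i+1]\qquad\text{for all } i\in I(x).\tag{3}$$
Consequently $\psi^d$ maps $Q_d$ to $R_d$. The equivalence of Theorem C will be $\Psi=\psi^d\circ\theta$, with $d=n-1$.

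### 4.3 One colour

Let $\mathcal S$ be the poset of triples $\alpha=(S,\sigma,O)$, where $\sigma$ is a signing of a periodic set $S$ and $O$ is a component of $U(\sigma)$. We put $\alpha\le\alpha'$ if $S\subset S'$ and $O'\subset O$.

Define $\iota:\mathcal I\to\mathcal S$ by $\iota(I)=(S(I),\sigma_I,O)$, where $O$ is the component containing $f_I$. This map is order preserving. Indeed, if $I\subsetneq I'$, then $I$ is not exceptional, so $U(\sigma_I)$ is connected.

Let $\mathcal D$ be a small version of the following category. An object is a linearly ordered set $\Sigma$ with an automorphism $z\mapsto z^+$, either empty or isomorphic to $(\mathbb Z,\,z\mapsto z+r)$ for some $r\ge1$. Morphisms are weakly increasing equivariant maps. The gaps of $S$, with translation by $m$, form an object $\Gamma(\alpha)$. Inclusion of gaps makes $\Gamma$ a contravariant functor $\mathcal S\to\mathcal D$.

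**Proposition 5.** *For every contravariant functor $H$ from $\mathcal D$ to spaces, the map*
$$\operatorname{hocolim}_{\mathcal I}H\Gamma\iota\to\operatorname{hocolim}_{\mathcal S}H\Gamma$$
*is a weak equivalence.*

*Proof.* For $\Sigma\in\mathcal D$, let $\mathcal S/\Sigma$ be the poset of pairs $(\alpha,\lambda:\Gamma(\alpha)\to\Sigma)$. Here $(\alpha,\lambda)\le(\alpha',\lambda')$ if $\alpha\le\alpha'$ and $\lambda'$ is induced by $\lambda$. Define $\mathcal I/\Sigma$ in the same way. The bar resolution $H(\Gamma\alpha)\simeq B(H,\mathcal D,\mathcal D(\Gamma\alpha,-))$ gives
$$\operatorname{hocolim}_{\mathcal S}H\Gamma\simeq B\big(H,\mathcal D,|\mathcal S/-|\big),$$
and likewise for $\mathcal I$. It therefore suffices to show that $\mathcal I/\Sigma\to\mathcal S/\Sigma$ is a weak equivalence for every $\Sigma$.

If $\Sigma=\emptyset$, only $S=\mathbb R$ occurs. Both posets then have two incomparable elements for even $m$, and none for odd $m$.

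Let $\Sigma=(\mathbb Z,+r)$. The *$k$-th separator* of $(\alpha,\lambda)$ is the component of $S$ between the gaps with label at most $k$ and those with label greater than $k$. If there are no gaps, it is $\mathbb R$. Let $s(k)$ be its sign. Separators grow along the order, so comparable elements have the same sequence $s$. We may thus fix $s$ and restrict both posets to the elements with this sequence. Let $q$ be the number of $k$ modulo $r$ with $s(k-1)\ne s(k)$. If $3q>m$, both posets are empty, so assume $3q\le m$.

We apply two deformation retractions.

*First, delete all components of $S$ that are not separators.* This merges only gaps with equal labels. Replace $O$ by the component containing it. Since separators grow along the order, this operation is order preserving, and it lies below the identity. Afterwards $\lambda$ is injective and $q(\sigma)=q$.

*Second, fill every gap whose two sides have the same sign.* These are the gaps whose label $k$ satisfies $s(k-1)=s(k)$. If $3q<m$, there is only one choice for the new $O$. If $3q=m$, filling does not change $U(\sigma)$, and we keep $O$. This operation is order preserving and lies above the identity.

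Both operations are also defined on $\mathcal I/\Sigma$ and commute with $\iota$. The first deletes runs $i,i+2,\dots,i'$ from $I$. The second inserts $i+2,\dots,i'-2$ between consecutive elements $i,i'$ of equal parity.

If $q=0$, both retracts are a point. Otherwise, enumerate by $u\in\mathbb Z$ the labels at which $s$ changes. An element of either retract has gaps $J_u$, in increasing order and with disjoint closures, such that $J_{u+q}=J_u+m$. Its signs are prescribed by $s$. Gaps shrink along the order.

On the $\mathcal I$ side, write the run between $J_u$ and $J_{u+1}$ as
$$\{\varepsilon+3u+2y:\ a_u\le y\le b_u\},$$
where $\varepsilon\in\{0,1\}$ is determined by $s$. Put $e=(m-3q)/2$. The retract is then the poset of sequences of integer intervals with
$$a_u\le b_u\le a_{u+1},\qquad [a_{u+q},b_{u+q}]=[a_u,b_u]+e,\tag{4}$$
ordered by inclusion.

*Case $3q<m$.* On the $\mathcal S$ side, the boxes $\prod_{u=1}^qJ_u$ form a basis of the convex open set
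$$\Omega=\{z_1<\dots<z_q<z_1+m\}.$$
By the cover lemma, their poset is contractible.

For (4), put $c_u^t=\lfloor(ue+t)/q\rfloor$ for $t\in\mathbb Z$. Then $c^t_{u+q}=c^t_u+e$. Since $e\ge1$, we also have $c_u^t\le c_u^{t+1}\le c_{u+1}^t$. Hence, for $t'\in\{t,t+1\}$,
$$\mu_{t,t'}:[a_u,b_u]\longmapsto[\min(a_u,c_u^t),\ \min(b_u,c_u^{t'})]$$
is an order-preserving self-map of (4). These maps satisfy $\mu_{t,t}\le\mu_{t,t+1}\ge\mu_{t+1,t+1}$. On any finite subposet, $\mu_{t,t}$ is the inclusion for $t\gg0$ and is constant for $t\ll0$. So (4) is contractible too.

*Case $3q=m$.* Now $e=0$, and (4) is the discrete set of sequences $a_u=b_u=y$, with $y\in\mathbb Z$. By Lemma 3, the $\mathcal S$ side is a disjoint union over $\nu\in c_0+2q\mathbb Z$ of the posets of boxes meeting $\Omega\cap\{\sum z_u=\nu\}$. Each of these is contractible by the cover lemma. Increasing $y$ by $1$ increases the sum of the zeros of $f_I$ by $2q$. Thus each component receives exactly one element of (4). ∎

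### 4.4 Induction on the number of colours

For $I\in\mathcal I$, put $O_I=\{x\in X:I\subset I(x)\}$. This set is open and star-shaped about $2\cdot\mathbf 1_I$. By (3), and since $\psi(2\cdot\mathbf 1_I)=f_I$, the map $\psi$ carries $O_I$ into the component specified by $\iota(I)$.

The $O_I$ cover $X^\circ=\{x:I(x)\neq\emptyset\}$. The components $O_\alpha$, for $\alpha\in\mathcal S$, cover $U\setminus0$. In both covers the indices belonging to a given point form a directed set, by taking unions. Lemma 1 and Proposition 5, applied to constant one-point diagrams, show that
$$\psi:X^\circ\to U\setminus0\quad\text{is a weak equivalence.}\tag{5}$$

For $d\ge1$, define
$$Q_d^\circ=\{x\in Q_d:x_1\in X^\circ\},\qquad R_d^\circ=\{f\in R_d:f_1\ne0\},$$
$$E=\{(f,g)\in(U\setminus0)\times\mathcal F^{d-1}: f\text{ and }g\text{ have no common zero}\}.$$

**Lemma 6.** *The map $\psi^d:Q_d^\circ\to E$ is a weak equivalence.*

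*Proof.* Let $A(I)\subset X^{d-1}$ consist of the tuples $x'$ for which $\bigcup_a I(x'_a)$ meets every edge of $C_m-I$. Let $W(S)\subset\mathcal F^{d-1}$ consist of the maps with no zero on the closure of $\mathbb R\setminus S$. These are increasing families of open sets, and
$$Q_d^\circ=\bigcup_{I\in\mathcal I} O_I\times A(I),\qquad E=\bigcup_{\alpha\in\mathcal S} O_\alpha\times W(S_\alpha).$$
For the second equality, take $S$ to be the complement of a small neighbourhood of the zeros of $f$. The directedness hypothesis of Lemma 1 again holds by taking unions. By (3), $\psi^{d-1}$ maps $A(I)$ into $W(S(I))$. Our map is therefore equivalent to the composite
$$\operatorname{hocolim}_{\mathcal I}A(I)\to\operatorname{hocolim}_{\mathcal I}W(S(I))\to\operatorname{hocolim}_{\mathcal S}W(S_\alpha).$$

Put $Y=\mathbb R^{d-1}\setminus0$ and
$$H(\Sigma)=\{y:\Sigma\to Y:\ y(z^+)=(-1)^my(z)\}.$$
Restriction to the closed gaps is a homotopy equivalence from $W(S)$ to the space of $Y$-valued maps on the closed gaps with the same periodicity. An inverse is linear interpolation across $S$. The locally constant maps form a homotopy equivalent subspace, namely $H(\Gamma\alpha)$. Restriction and this inclusion are natural in $S$. By Proposition 5, the second arrow is a weak equivalence.

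For the first arrow, fix $I$. Shrinking the coordinates at $I$ to zero gives $A(I)\simeq Q_{d-1}(C_m-I)$. This space is a product over the components of $C_m-I$, and isolated vertices give contractible factors. The other components are paths, corresponding to the gaps of $S(I)$ in one period. Choose an edge $\{i,i+1\}$ in each of them.

By Lemma 4, the vectors $(-1)^i(x'(i)-x'(i+1))$ define an equivalence $A(I)\to\prod Y$. Evaluation at the points $i+\frac12$ defines an equivalence $W(S(I))\to\prod Y$. By (3), the vectors
$$(-1)^i(x'(i)-x'(i+1))\quad\text{and}\quad\psi^{d-1}(x')(i+\tfrac12)$$
have the same strict sign in some coordinate, so the segment between them avoids $0$. Hence $A(I)\to W(S(I))$ is an equivalence. ∎

**Lemma 7.** *The inclusion $R_d^\circ\subset E$ is a weak equivalence.*

*Proof.* Consider the open subset
$$\widehat E=\{(f,g,h)\in E\times U^{d-1}:\langle g(z),h(z)\rangle>0\text{ whenever }f(z)=0\}.$$
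Sliding $g$ linearly to $h$ deforms $\widehat E$ onto the copy $\{g=h\}$ of $R_d^\circ$. By Weiss's lemma, it suffices to show that the fibres of $\widehat E\to E$ are contractible.

Let $f$ have $k\le\ell$ zeros per period, and let $\mathrm{ev}:U\to\mathbb R^k$ be evaluation at these zeros. The fibre over $(f,g)$ is the preimage under $\mathrm{ev}^{d-1}$ of a nonempty convex set.

If $3\nmid m$, then $\mathrm{ev}$ is a linear surjection, so the fibre is nonempty and convex. If $m=3\ell$ and $k<\ell$, then $V_{\ell-2}$ already maps onto $\mathbb R^k$. The fibre is then star-shaped about one of its points in $V_{\ell-2}^{d-1}$.

Finally, let $m=3\ell$ and $k=\ell$. Evaluation identifies $V_\ell/\mathbb Rf$ with $\mathbb R^\ell$, and $f\notin V_{\ell-2}$. The cone $U$ consists of three half-spaces with common boundary $V_{\ell-2}$. One of them is $V_{\ell-2}+\mathbb R_{\ge0}f$. Collapsing it along $f$ is a deformation retraction that preserves $\mathrm{ev}$. Since $w_0+w_1+w_2=0$, the union of the other two maps homeomorphically onto $\mathbb R^\ell$. So the fibre deformation retracts onto a copy of the convex set. ∎

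**Proposition 8.** *The map $\psi^d:Q_d\to R_d$ is a weak equivalence.*

*Proof.* For $d=0$ both spaces are empty. For $d\ge1$, the map respects the open covers
$$Q_d=Q_d^\circ\cup(X\times Q_{d-1}),\qquad R_d=R_d^\circ\cup(U\times R_{d-1}).$$
It is a weak equivalence on the first pieces by Lemmas 6 and 7. It is one on the second pieces by induction, since $X$ and $U$ are cones. The intersections are $X^\circ\times Q_{d-1}$ and $(U\setminus0)\times R_{d-1}$, where (5) and induction apply. The result follows by gluing. ∎

### 4.5 Proof of Theorem C

Put $d=n-1$. Let $\delta(p,p')$ consist of the first $d$ coordinates of $p-p'$. By Lemma 4, $\delta$ is a $\mathbb Z_2$-homotopy equivalence $\mathrm{Hom}(K_2,K_n)\to\mathbb R^d\setminus0$. It therefore identifies $\Lambda_m(K_n)$, up to $D_m$-homotopy equivalence, with the space of nowhere vanishing elements of $\mathcal F^d$.

Suppose $p_i(a)>0$, where $a\le d$. After multiplication by $(-1)^i$, the $a$-th coordinate of $\delta\eta_m(p)$ is positive at $i\pm\frac12$ and nonnegative at $i\pm\frac32$. It is thus positive on $[i-1,i+1]$. By (3), at every time $t$ the vectors $\delta\eta_m(p)(t)$ and $\Psi(p)(t)$ have the same strict sign in some coordinate. Linear interpolation is therefore an equivariant homotopy between them through nowhere vanishing maps. This proves the assertion about $\eta_m$.

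The space $R_d$ is an invariant open subset of a finite union of polyhedral cones with a linear action, so it has an equivariant triangulation. It remains to check $\Psi$ on the fixed set of each subgroup of $D_m$. Lift the subgroup to a group $\Delta$ of maps $t\mapsto\pm t+b$. Its translations form a group $m'\mathbb Z$ with $m'\mid m$.

The elements of $U$ are the trigonometric polynomials in $\mathcal F$ with frequencies at most $\pi/3$ whose part of frequency $\pi/3$ is a nonnegative multiple of some $w_i$. This description involves $m$ only through the periodicity condition. There are three cases.

* *Either $m'=1$, or $\Delta$ contains $t\mapsto b-t$ with $b$ odd.* Both fixed sets are empty. A fixed colouring would agree at two adjacent vertices. A fixed element of $U^d$ would vanish identically or at $b/2$, respectively.

* *$\Delta$ consists of translations and $m'\ge3$.* The map on fixed sets is the map $\Psi$ for $C_{m'}$. It is a weak equivalence by Lemma 4 and Proposition 8.

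* *$\Delta$ contains reflections, all with $b$ even, or $\Delta=2\mathbb Z$.* The group $2\mathbb Z$ has the same fixed sets as its extension by $t\mapsto-t$. So we may assume that $\Delta$ is generated by the reflections about integers $a$ and $a+m'/2$. The fixed colourings are those of the path from $a$ to $a+m'/2$. A fixed element of $R_d$ is a polynomial $F(z)$ in $z=\cos(2\pi(t-a)/m')$ that does not vanish on $[-1,1]$. The homotopy $F(sz)$, $0\le s\le1$, stays in $U^d$ and deforms the fixed set onto the constants $\mathbb R^d\setminus0$. Thus evaluation at $a+\frac12$ is an equivalence. Its composite with $\Psi$ is homotopic to $(-1)^a\delta(p_a,p_{a+1})$, which is an equivalence by Lemma 4.

The equivariant Whitehead theorem completes the proof. ∎

## 5. Proof of Corollary D

For $m=3k\pm1$ we have $\ell=k-1$ and $U=V_{k-1}$. So (1) follows from Theorem C. For $k=2$, the space $R_{n-1}$ consists of the injective linear maps $\mathbb R^2\to\mathbb R^{n-1}$, and it deformation retracts onto the Stiefel manifold.

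Let $d=n-1\ge4$. Evaluation at $0$ is a $GL_d(\mathbb R)$-equivariant map $R_d\to\mathbb R^d\setminus0$, and hence a fibre bundle. Its fibre over $(1,\dots,1)$ is the space of $d$-tuples of monic real polynomials of degree $k-1$ with no common real root. For $d\ge4$ this space is homotopy equivalent to $J_{k-1}(S^{d-2})$ [Va, KY]. This proves (2).

For $m=3k+1$, Corollary B(1) with $s=n-1$ shows that $\eta_m$ is $(k(n-3)-1)$-connected. By Theorem C, the maps $\eta_{3k-1}$ and $\eta_{3k+1}$ correspond to the same inclusion after rescaling $t$. So the bound also holds for $m=3k-1$.

This inclusion is a map of fibrations over $\mathbb R^d\setminus0$. If it were $k(n-3)$-connected, the map of fibres $J_{k-1}(S^{n-3})\to\Omega S^{n-2}$ would be too. That is impossible, because in degree $k(n-3)$ the source has zero homology and the target has homology $\mathbb Z$. ∎
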